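\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newcommand{\R}{\mathbb R}
\newcommand{\bbS}{\mathbb S}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cD}{\mathcal D}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\id}{\mathrm{Id}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Null}{Null}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{On the least Morse index of harmonic maps between spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the least Morse index of a nonconstant smooth harmonic map
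$\bbS^7\to\bbS^4$ between round spheres is $9$. Lara and Loubeau asked for
this value after showing that the quaternionic Hopf map has index $45$.
More generally, the least index of harmonic maps $\bbS^m\to\bbS^k$ is
$m+2$ for $k=5,6$ and every $m>k$, and for $k=4$ and $5\leq m\leq8$. The
lower bound follows from a strict estimate for the first Jacobi eigenvalue,
which also holds for all $m>k\geq7$. The minimum is attained by
null-homotopic equivariant maps, whose index and nullity we compute.
Finally, we obtain a harmonic map $\bbS^{15}\to\bbS^8$ of index at most
$147$, so the octonionic Hopf map, of index $153$, does not have least
index either.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{Context}
Every nonconstant harmonic map $\phi$ from a round sphere $\bbS^m$,
$m\geq3$, is unstable \cite{Xin}. The conformal vector fields of the domain
give $m+1$ independent eigenfields of the Jacobi operator with eigenvalue
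$2-m$, whence El Soufi's bound \cite{ES}
\[
 \Ind(\phi)\geq m+1 .
\]
The identity attains it, and so does the complex Hopf map
\cite{Ur,GL,La,CWZ}. The equality case was described by Rivi\`ere
\cite{Ri} for maps $\bbS^3\to\bbS^2$, and has since been studied for maps
into complex projective spaces \cite{CWZ,La,Su}. These arguments apply the
parallel complex structure of the target to El Soufi's eigenfields, which
is not possible for $\bbS^k$ with $k\geq3$.

For spherical targets, the closest earlier result is due to X.~Li
\cite[Theorem~1.3]{Li}: a nonconstant harmonic map $\bbS^m\to\bbS^k$ with
$6\leq m<k$ has index at least $m+2$. His proof uses a direction of
$\R^{k+1}$ in which the map has no first spherical harmonic, and this
relies on $m<k$. On the other side, $m>k$, Lara and Loubeau \cite{LL} found
that the Hopf maps $\bbS^7\to\bbS^4$ and $\bbS^{15}\to\bbS^8$ have indices
$45$ and $153$, far above El Soufi's bound. They asked for the least index
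between these two pairs of spheres, and for the maps which realise it.

\subsection{Main results}
Write $\Ind_{\min}(m,k)$ for the least index of a nonconstant smooth
harmonic map $\bbS^m\to\bbS^k$. Call $(m,k)$ \emph{admissible} if
\[
 m>k\geq5,\qquad\text{or}\qquad k=4\ \text{ and }\ 5\leq m\leq8 .
\]
Theorem~\ref{thm:lower} shows that, for admissible $(m,k)$, every
nonconstant harmonic map $\phi:\bbS^m\to\bbS^k$ satisfies
\[
 \lambda_1(\cJ_\phi)<2-m,\qquad\text{and hence}\qquad\Ind(\phi)\geq m+2 .
\]
Theorem~\ref{thm:example} gives, for $3\leq k\leq6$ and every $m>k$, a
null-homotopic harmonic map $\phi_{m,k}:\bbS^m\to\bbS^k$ with
\[
 \Ind(\phi_{m,k})=m+2,\qquad
 \Null(\phi_{m,k})=\tfrac12k(k+1)+k(m-k+1).
\]
Thus $\Ind_{\min}(m,k)=m+2$ for all admissible pairs with $k\leq6$; see
Corollary~\ref{cor:least}. Together with Theorem~\ref{thm:oct}, this gives
the following values in the two Hopf dimensions.
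\begin{center}
\begin{tabular}{cccc}
\toprule
 & El Soufi's bound & Least index & Hopf map\\
\midrule
$\bbS^7\to\bbS^4$ & $8$ & $9$ & $45$\\
$\bbS^{15}\to\bbS^8$ & $16$ & between $17$ and $147$ & $153$\\
\bottomrule
\end{tabular}
\end{center}
We do not determine the exact value in the second row, and we do not
classify the maps of index $m+2$.

The lower bound starts from the test fields of Schoen and Uhlenbeck
\cite{SU}, also used in \cite{LW}: conformal fields of the target,
multiplied by $|d\phi|$. When $m>k$, combining them with the Bochner formula
leaves terms of the wrong sign. We control these by a second divergence
formula. For horizontally conformal submersions, it amounts to a weighted
form of Walczak's formula for complementary distributions \cite{Wa}. We
extend it to all maps by using the connection which Uhlmann \cite{Uh}
introduced on spaces of matrices.

The maps $\phi_{m,k}$ come from a reduction to an ordinary differential
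equation in the manner of Smith \cite{Sm}. For $m=k$, this equation was
solved by Bizo\'n and Chmaj \cite{BC}, and Corlette and Wald \cite{CW}
studied the index among equivariant variations. Its formal limit as
$m\to\infty$ describes the self-similar solutions of the harmonic map flow
found by Fan \cite{Fan}. The function $H$ of Section~\ref{sec:example} is
the analogue of one used for that limit by Bizo\'n and Wasserman \cite{BW}.
Here we need the index among all variations, and we obtain it by comparison
with a scalar operator.

\subsection{Organisation}
Section~\ref{sec:prelim} recalls the second variation.
Section~\ref{sec:lower} proves the eigenvalue estimate.
Section~\ref{sec:example}, whose construction is independent of it,
produces the maps $\phi_{m,k}$ and computes their index and nullity.
Section~\ref{sec:oct} treats maps $\bbS^{15}\to\bbS^8$.

\section{Jacobi operator of a harmonic map between spheres}\label{sec:prelim}
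All spheres have radius $1$, harmonic maps are smooth, and
$\Delta=-\dv\nabla$. Throughout,
\[
 m>k\geq3,\qquad n=k-1,\qquad q=m-k .
\]
For a harmonic map $\phi:\bbS^m\to\bbS^k\subset\R^{k+1}$ and a local
orthonormal frame $\{e_i\}$, put
\[
 A=d\phi,\qquad B=\nabla d\phi,\qquad B_i=\nabla_{e_i}d\phi,\qquad
 P=AA^*,\qquad e=|A|^2 .
\]
Then $\Delta\phi=e\phi$, and $B$ is symmetric and trace-free. The Ricci
identity and the Bochner formula read
\begin{align}
 (\nabla_iB_j-\nabla_jB_i)X
 &=\big(\langle Ae_j,AX\rangle-\langle e_j,X\rangle\big)Ae_i
  -\big(\langle Ae_i,AX\rangle-\langle e_i,X\rangle\big)Ae_j,
  \label{eq:ricci}\\
 \textstyle\sum_i\nabla_iB_i&=(m-1-e)A+PA.\label{eq:bochner}
\end{align}
The Jacobi operator is $\cJ_\phi=\nabla^*\nabla-e+P$. Its quadratic form is
\begin{equation}\label{eq:Q}
 Q(W)=\int|\nabla W|^2-e|W|^2+|A^*W|^2=\int|dW|^2-e|W|^2,
\end{equation}
where, in the last integral, $W$ is a map into $\R^{k+1}$ orthogonal to
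$\phi$.

\begin{theorem}[\cite{Xin,ES}]\label{thm:ES}
If $\phi$ is nonconstant, the fields $d\phi(\nabla\langle v,\cdot\rangle)$,
$v\in\R^{m+1}$, form an $(m+1)$-dimensional space of eigenfields of
$\cJ_\phi$ with eigenvalue $2-m$.
\end{theorem}

\begin{lemma}\label{lem:test}
If $\lambda_1(\cJ_\phi)\geq2-m$, then every Lipschitz symmetric
endomorphism $\Theta$ of $\phi^{-1}T\bbS^k$ satisfies
\[
 \cQ(\Theta):=\int|\nabla\Theta|^2+(m-2-e)|\Theta|^2+2|\Theta A|^2\geq0 .
\]
\end{lemma}
\begin{proof}
Let $V_a$ be the tangential part along $\phi$ of the $a$th basis vector of
$\R^{k+1}$. Then $\nabla V_a=-\phi_aA$, $\sum\phi_aV_a=0$ and
$\sum V_a\otimes V_a=\id$. Hence $\cQ(\Theta)$ is the sum over $a$ of
$Q(\Theta V_a)+(m-2)\int|\Theta V_a|^2$.
\end{proof}

\section{The first Jacobi eigenvalue}\label{sec:lower}
We look for a vector field whose divergence dominates the integrand of
$\cQ(\Theta)$, for a suitable $\Theta$ built from $d\phi$.

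\subsection{A divergence formula}
In this subsection and the next, $A$ is any $k\times m$ matrix of rank $k$,
and $B=(B^a_{ij})$ is any array which is symmetric and trace-free in $i,j$.
Let $B_i$ be the matrix $(B^a_{ij})_{a,j}$. We write $D_i$ for the
derivative with respect to $A$ in the direction $B_i$, with $B$ held fixed.

All objects below are equivariant under $\mathrm O(k)\times\mathrm O(m)$,
so we compute at a diagonal $A$, with entries
$\sigma_1\geq\dots\geq\sigma_k>0$. The indices satisfy $a,b,c,l\leq k$ and
$\alpha,\beta>k$, while $i,j$ are arbitrary. Put
\[
 p_a=\sigma_a^2,\qquad\rho_{ab}=\sqrt{p_a+p_b},\qquad
 w_{ab}=2\sigma_a\sigma_b/\rho_{ab}^2\leq1 .
\]
For a $k\times m$ matrix $Z$, let $\Omega(Z)$ be the skew-symmetric solution
of $\Omega P+P\Omega=ZA^*-AZ^*$. Define
\[
 \Omega_i=\Omega(B_i),\qquad K_i=B_i-\Omega_iA,\qquad
 \theta^{ij}(Z)=2\big(A^*\Omega(Z)A\big)_{ij},\qquad
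 M^i=\sum_j\theta^{ij}(B_j).
\]
Then $K_iA^*$ is symmetric and $\theta^{ij}=-\theta^{ji}$. Explicitly,
$\theta^{i\alpha}=0$ and
\begin{equation}\label{eq:theta}
 \theta^{ab}(Z)=w_{ab}(\sigma_bZ_{ab}-\sigma_aZ_{ba}).
\end{equation}
For $a\neq b$, rotate the pair $(B^a_{ib},B^b_{ia})$ into
\[
 \eta^i_{ab}=\frac{\sigma_aB^a_{ib}+\sigma_bB^b_{ia}}{\rho_{ab}},\qquad
 \mu^i_{ab}=\frac{\sigma_bB^a_{ib}-\sigma_aB^b_{ia}}{\rho_{ab}}.
\]
In these variables,
\begin{equation}\label{eq:entries}
 (\Omega_i)_{ab}=\frac{\mu^i_{ab}}{\rho_{ab}},\qquad
 (K_i)_{ab}=\frac{\sigma_a\eta^i_{ab}}{\rho_{ab}},\qquad
 (K_i)_{aa}=B^a_{ia},\qquad(K_i)_{a\alpha}=B^a_{i\alpha}.
\end{equation}
The entries of $B$ fall into blocks of three types.
\begin{itemize}
\item[(V)] For each $\alpha$, the entries $t_{ab}=B^a_{b\alpha}$.
\item[(T)] For each set $\{a,b,c\}$ of three indices, the entries
 $B^a_{bc},B^b_{ca},B^c_{ab}$. We write $\hat\eta_a=\eta^a_{bc}$ and
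 $\hat\mu_a=\mu^a_{bc}$, and cyclically.
\item[(H)] For each $l$, the entries $z=B^l_{ll}$, $x_a=B^l_{aa}$,
 $y_a=B^a_{al}$ with $a\neq l$, and $B^l_{\alpha\beta}$. Here we put
 $S_a=\sigma_l/\rho_{la}$, $C_a=\sigma_a/\rho_{la}$, $u_a=C_a^2-S_a^2$ and
 \[
  \eta_a=S_ax_a+C_ay_a,\qquad\mu_a=C_ax_a-S_ay_a,\qquad
  \zeta_a=C_az-S_ay_a .
 \]
\end{itemize}

\begin{lemma}\label{lem:div}
The quadratic form $\Gamma=\sum_iD_iM^i$ is the sum over all blocks of
\begin{align*}
 \Gamma_V&=-2\sum_{a<b}(\mu^\alpha_{ab})^2
   +\sum_{a\neq b}w_{ab}(t_{ab}t_{ba}-t_{aa}t_{bb}),\\
 \Gamma_T&=-2\sum_a\hat\mu_a^2+\sum_{a\neq b}
   \frac{\sigma_a\sigma_b}{\rho_{ac}\rho_{bc}}
   \big(w_{ab}\hat\eta_a\hat\eta_b-\hat\mu_a\hat\mu_b\big),\\
 \Gamma_H&=-2\sum_a\mu_a^2
   -\sum_{a\neq b}C_aC_b(\mu_a\mu_b+w_{ab}\eta_a\eta_b)
   -4\sum_aS_aC_a\eta_a\zeta_a .
\end{align*}
In $\Gamma_T$ the indices run through the triple and $c$ is the remaining
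one. In $\Gamma_H$ they differ from $l$.
\end{lemma}
\begin{proof}
Differentiate $M^i=2\sum_j\langle Ae_i,\Omega_jAe_j\rangle$. Since
$\sum_iB_ie_i=0$, $B_ie_j=B_je_i$ and
$\tr(A^*\Omega_jB_j)=-|\Omega_jA|^2$, we get
\[
 \Gamma=-2\sum_j|\Omega_jA|^2
  +\sum_{i,j}\langle Ae_i,(D_i\Omega_j-D_j\Omega_i)Ae_j\rangle .
\]
Next apply $D_i$ to the equation for $\Omega_j$ and antisymmetrise in
$i,j$. Substitute $B_i=K_i+\Omega_iA$ and $D_iP=2K_iA^*+[\Omega_i,P]$. The
terms containing $K_iA^*$ or $K_jA^*$ cancel, and
$F_{ij}=D_i\Omega_j-D_j\Omega_i-[\Omega_i,\Omega_j]$ satisfies
\[
 F_{ij}P+PF_{ij}=2(K_jK_i^*-K_iK_j^*).
\]
Therefore
\[
 \Gamma=-2\sum_i\sum_{a<b}(\mu^i_{ab})^2
 +\sum_{a\neq b}\Big(\sigma_a\sigma_b[\Omega_a,\Omega_b]_{ab}
   +w_{ab}(K_bK_a^*-K_aK_b^*)_{ab}\Big).
\]
Expand the matrix products using \eqref{eq:entries}. An inner index
$\alpha$ contributes to $\Gamma_V$. An inner index $c\notin\{a,b\}$
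contributes to $\Gamma_T$ and to the middle sum of $\Gamma_H$, with $l=c$.
The inner indices $a$ and $b$ give the last sum of $\Gamma_H$.
\end{proof}

\subsection{A pointwise inequality}
Set $(\gamma,\tau)=(\frac54,\frac15)$ if $k=5$, and $(\gamma,\tau)=(1,0)$
otherwise. Define
\begin{gather*}
 \kappa=\frac{p_1-p_k}{p_1+p_k},\qquad N=n+\gamma\kappa^2,\qquad
 \Pi=\frac Pe-\frac\id k,\qquad U=\id-\tau\Pi,\\
 \Theta=\sqrt{Ne}\,\frac U{|U|},\qquad Y^i=N\langle A,B_i\rangle+M^i .
\end{gather*}
We call $A$ \emph{conformal} if $\kappa=0$, and \emph{generic} if its
singular values are distinct. In both cases $N$ is differentiable at $A$,
with zero derivative in the first.

Along a harmonic map, $\dv Y$ consists of $\sum D_iY^i$ and the terms
\[
 N\Big\langle A,\sum_i\nabla_iB_i\Big\rangle
 +\frac12\sum_{i,j}\theta^{ij}(\nabla_iB_j-\nabla_jB_i).
\]
By \eqref{eq:ricci}, \eqref{eq:bochner} and \eqref{eq:theta}, these equal
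\[
 \mathcal R(A)=N\big((m-1-e)e+|P|^2\big)+e^2-|P|^2
   -\sum_{a\neq b}\frac{2p_ap_b}{p_a+p_b}.
\]
The difference between $\dv Y$ and the integrand of $\cQ(\Theta)$ is thus
\[
 \cD(A,B)=\sum_iD_iY^i+\mathcal R(A)
  -\sum_i|D_i\Theta|^2-(m-2-e)|\Theta|^2-2|\Theta A|^2 .
\]

\begin{proposition}\label{prop:pointwise}
Let $(m,k)$ be admissible and let $A$ be generic or conformal. Then
$\cD(A,B)\geq\kappa^2e$ for all $B$. If $A$ is conformal, $\cD(A,B)=0$ and
$\langle A,B_i\rangle=0$ for all $i$, then $B=0$.
\end{proposition}
\begin{proof}
Since $|\Theta|^2=Ne$, we have $\cD=\cD_2+\cD_4+\cD_B$, where
\begin{align*}
 \cD_2&=Ne-\sum_{a\neq b}\frac{2p_ap_b}{p_a+p_b},\qquad\qquad
 \cD_4=(N-1)|P|^2+e^2-2|\Theta A|^2,\\
 \cD_B&=\Gamma+\sum_i\Big(N|B_i|^2-\frac{N\langle A,B_i\rangle^2}e
   -\frac{e(D_iN)^2}{4N}-Ne\Big|D_i\frac U{|U|}\Big|^2\Big).
\end{align*}

\emph{Step 1: the terms without $B$.}
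The harmonic mean is at most the arithmetic mean, so
$\cD_2\geq(N-n)e\geq\kappa^2e$. Put $V=|\Pi|^2\leq1$. By Cauchy--Schwarz,
$e^2\leq\big(k-2+\frac2{1+\kappa^2}\big)|P|^2$, that is,
\[
 V\geq\frac{2\kappa^2}{k\,(k+(k-2)\kappa^2)} .
\]
If $k\neq5$, then $\cD_4/e^2=(k-2+\kappa^2)V-\kappa^2/k$. This is
nonnegative because $(k-4)(1-\kappa^2)\geq0$. If $k=5$, then
$\tr(U^2\Pi)\leq-(2\tau-\tau^2)V=-\frac9{25}V$ and
$|U|^2\leq\frac{126}{25}$. Hence
$2|\Theta A|^2\leq Ne^2(\frac25-\frac V7)$, and
\[
 \frac{\cD_4}{e^2}\geq\frac{25+10\kappa^2}7\,V-\frac{\kappa^2}4
 \geq\kappa^2\Big(\frac{2(5+2\kappa^2)}{7(5+3\kappa^2)}-\frac14\Big)\geq0 .
\]

\emph{Step 2: reduction of $\cD_B$ to blocks.}
Let $d_i\in\R^k$ be the component of $(B^a_{ia})_a$ orthogonal to
$(\sigma_a)_a$. Then
$|B_i|^2-\langle A,B_i\rangle^2/e=|d_i|^2+\sum_{a\neq j}(B^a_{ij})^2$.
For generic $A$, write $\kappa=\cos2\vartheta$ with
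$\tan\vartheta=\sigma_k/\sigma_1$. Then
$|D_i\vartheta|\leq|d_i|/\rho_{1k}$ and
$e/\rho_{1k}^2\leq1+\frac{n-1}2(1+\kappa)$, so
\[
 \frac{e(D_iN)^2}{4N}\leq4\gamma^2\kappa^2(1-\kappa^2)\,
 \frac{1+\frac{n-1}2(1+\kappa)}N\,|d_i|^2 .
\]
This is trivial for conformal $A$. The last fraction is at most $1$. For
$k=4$ it equals $\frac{2+\kappa}{3+\kappa^2}\leq\frac79$. Minimising a
quadratic in $\kappa^2$, we find that $N|d_i|^2-e(D_iN)^2/4N$ is at least
$|d_i|^2$ times
\[
 3-\tfrac{361}{1008}\quad(k=4),\qquad3\quad(k=5),\qquad
 n-\tfrac9{16}\quad(k\geq6).
\]
The term in $U$ occurs only for $k=5$. The diagonal entries of $D_i\Pi$ are
$2\sigma_a(d_i)_a/e$, and the others are $(D_iP)_{ab}/e$. As
$N\tau^2/k\leq\frac1{20}$,
\[
 Ne\Big|D_i\frac U{|U|}\Big|^2\leq\frac e{20}|D_i\Pi|^2
 \leq\frac15|d_i|^2+\frac1{10}\sum_{a<b}\frac{(D_iP)_{ab}^2}{\rho_{ab}^2}.
\]
Let $n'=\frac{21}8$ if $k=4$ and $n'=\frac7{10}n$ if $k\geq5$. Let
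$\epsilon=\frac1{10}$ if $k=5$ and $\epsilon=0$ otherwise. We have shown
\begin{equation}\label{eq:blocks}
 \cD_B\geq\Gamma+\sum_i\Big(n'|d_i|^2+N\sum_{a\neq j}(B^a_{ij})^2
  -\epsilon\sum_{a<b}\frac{(D_iP)_{ab}^2}{\rho_{ab}^2}\Big).
\end{equation}
Here $(D_iP)_{ab}=\sigma_bB^a_{ib}+\sigma_aB^b_{ia}$, so
$(D_iP)^2_{ab}/\rho_{ab}^2\leq(B^a_{ib})^2+(B^b_{ia})^2$. Also
$N-\epsilon\geq3$. The right-hand side of \eqref{eq:blocks} is a sum over
blocks, and we show that each contribution is nonnegative.

\emph{Step 3: blocks of types {\rm(V)} and {\rm(T)}.}
We have $\Gamma_V\geq-n\sum t_{aa}^2-3\sum_{a\neq b}t_{ab}^2$. Each
$t_{ab}$ occurs both in $B_b$ and in $B_\alpha$. The block therefore
contributes at least
\[
 n'|d_\alpha|^2+(2N-\epsilon-3)\sum_{a\neq b}t_{ab}^2 .
\]
If this vanishes and $\langle A,B_\alpha\rangle=0$, the block is zero.

For a triple, use
\[
 \frac{2\sigma_a\sigma_b}{\rho_{ac}\rho_{bc}}|\hat\mu_a\hat\mu_b|
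 \leq\frac{p_b}{\rho_{bc}^2}\hat\mu_a^2+\frac{p_a}{\rho_{ac}^2}\hat\mu_b^2,
\]
and the same inequality for $\hat\eta$. Summing over the three pairs gives
$\Gamma_T\geq-3\sum\hat\mu_a^2-\sum\hat\eta_a^2$. The block contributes at
least $2\sum\hat\eta_a^2$. If this vanishes and $A$ is conformal, any two
of the three entries have sum zero, so all three vanish.

\emph{Step 4: blocks of type {\rm(H)}.}
Put $v=\sum_\alpha B^l_{\alpha\alpha}=-z-\sum x_a$. We have
$\kappa\geq|u_a|$ and $\sum(B^l_{\alpha\beta})^2\geq v^2/q$. Moreover,
\begin{gather*}
 |d_l|^2=\min_t\sum_{a\neq l}
   \Big(\frac{(z-t\sigma_l)^2}n+(y_a-t\sigma_a)^2\Big)
  \geq\sum_{a\neq l}\frac{\zeta_a^2}{nC_a^2+S_a^2},\\
 \frac{(D_aP)_{la}^2}{\rho_{la}^2}=(2S_aC_a\eta_a+u_a\mu_a)^2
  \leq20S_a^2C_a^2\eta_a^2+\tfrac54u_a^2\mu_a^2,\qquad
 \sum_{a\neq b}C_aC_bw_{ab}\eta_a\eta_b\leq(n-1)\sum_aC_a^2\eta_a^2 .
\end{gather*}
Hence the block contributes at least
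\begin{equation}\label{eq:Hblock}
 \sum_{a\neq l}g_a+\frac nq\,v^2-\Big(\sum_{a\neq l}C_a\mu_a\Big)^2,
 \qquad
 g=f_1\eta^2-4SC\eta\zeta+f_2\zeta^2+f_3\mu^2,
\end{equation}
where we drop the index $a$ and put
\[
 f_1=C^2+nS^2+\gamma u^2-20\epsilon S^2C^2,\qquad
 f_2=\frac{n'}{nC^2+S^2},\qquad
 f_3=n-2+C^2+\big(\gamma-\tfrac54\epsilon\big)u^2 .
\]
Since $C^2+nS^2\geq(1+\sqrt n)^2S^2C^2$, we have $f_1\geq7S^2C^2$. Also
$f_2\geq\frac7{10}$, so $g$ is positive definite in $(\eta,\zeta,\mu)$. In
particular, \eqref{eq:Hblock} is nonnegative if
\begin{equation}\label{eq:CS}
 \sum_{a\neq l}C_a^2/f_{3,a}\leq1 .
\end{equation}
For $k\geq5$, this holds because $C^2=\frac12(1+u)$ and
\[
 f_3-nC^2=\begin{cases}\frac18(3u-2)^2,&k=5,\\
 (1-u)\big(\frac{n-3}2-u\big),&k\geq6.\end{cases}
\]
The inequality \eqref{eq:CS} is then strict for conformal $A$, where $u=0$.

Let $k=4$, so that $q\leq4$ and
\[
 f_1=2-u+u^2,\qquad f_2=\frac{21}{8(2+u)},\qquad
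 \frac{C^2}{f_3}=\frac{1+u}{3+u+2u^2}.
\]
The last quotient is less than $\frac5{13}$, and at most $\frac3{13}$ for
$u\leq-\frac13$. So \eqref{eq:CS} holds if some $u_a\leq-\frac13$. Assume
that all $u_a>-\frac13$, and write $\sum C_a\mu_a=\sum L_a-v/7$, where
\[
 L=C\mu-\frac17\Big(x+\frac z3\Big)
  =\frac{19+17u}{42C}\,\mu-\frac1{21}\Big(4S\eta+\frac\zeta C\Big).
\]
The norm of the linear form $L$ dual to $g$ is given by
\begin{gather*}
 3|L|_*^2=\frac{(19+17u)^2}{147(1+u)(3+u+2u^2)}+\frac E{147},\\
 E=\frac{16S^2(f_2+1)+f_1/C^2}{f_1f_2-4S^2C^2}
  =\frac{360+64u-280u^2-48u^3}{26-3u+8u^2+45u^3+8u^4}.
\end{gather*}
The first fraction is less than $\frac78$, and $E<\frac{115}8$. Indeed,
these two claims are equivalent to
\[
 199-1052u+775u^2+2058u^3>0,\qquad
 110-857u+3160u^2+5559u^3+920u^4>0 .
\]
For $-\frac13\leq u\leq0$, both hold because the quadratic term dominates
the cubic one. For $u\geq0$, use $u^3\geq\frac{27}{100}u-\frac{27}{500}$ in
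the first, and drop the last two terms in the second. This leaves the lower
bounds $87-497u+775u^2$ and $110-857u+3160u^2$, which have negative
discriminants. Consequently,
\[
 \sum_a|L_a|_*^2+\frac q{147}<\frac78+\frac{115/8+4}{147}=1 .
\]
By Cauchy--Schwarz, $(\sum C_a\mu_a)^2$ is at most this sum times
$\sum g_a+3v^2/q$. So \eqref{eq:Hblock} is nonnegative.

For conformal $A$, the strict inequalities above show, for every admissible
pair, that the contribution of the block vanishes only if
$\eta_a=\mu_a=\zeta_a=0$ and $B^l_{\alpha\beta}=0$. The block is then zero.
\end{proof}

\subsection{The eigenvalue estimate}
\begin{theorem}\label{thm:lower}
Let $(m,k)$ be admissible. Every nonconstant harmonic map
$\phi:\bbS^m\to\bbS^k$ satisfies $\lambda_1(\cJ_\phi)<2-m$ and
$\Ind(\phi)\geq m+2$.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:ES}, it suffices to prove the first inequality. Suppose
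that $\lambda_1(\cJ_\phi)\geq2-m$.

The differential of $\phi$ need not have rank $k$, so we regularise in the
matrix variable. Let $\Theta_\delta$ and $Y_\delta$ be the convolutions of
$\Theta$ and $Y$, with respect to $A$, with a nonnegative radial mollifier
$\varrho_\delta$ supported in the ball of radius $\delta$. They are smooth
and equivariant. Evaluated at $(d\phi,\nabla d\phi)$, they define a
symmetric endomorphism and a vector field on $\bbS^m$.

The functions $\Theta$ and $NA$ are Lipschitz in $A$. For fixed $B$, the
vector field $A\mapsto\sum_iM^iB_i$ is locally bounded by
\eqref{eq:theta}. It is smooth outside the matrices of rank less than $k$,
which form an algebraic set of codimension $q+1\geq2$. Its pointwise
divergence $\Gamma$ is bounded by Lemma~\ref{lem:div}, and a cutoff
argument shows that $\Gamma$ is also its distributional divergence. Since
the right-hand sides of \eqref{eq:ricci} and \eqref{eq:bochner} are
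polynomials in $A$, it follows that
\[
 \dv Y_\delta=\Big(\sum_iD_iY^i+\mathcal R\Big)*\varrho_\delta+O(\delta),
 \qquad
 |\nabla\Theta_\delta|^2\leq\Big(\sum_i|D_i\Theta|^2\Big)*\varrho_\delta ,
\]
the second by Jensen's inequality. Almost every matrix is generic, so
Proposition~\ref{prop:pointwise} gives
\[
 0=\int\dv Y_\delta\geq\cQ(\Theta_\delta)+\int\kappa^2e-o(1)
 \qquad\text{as }\delta\to0 .
\]
By Lemma~\ref{lem:test}, $\kappa^2e\equiv0$ and $\cQ(\Theta_\delta)\to0$.
Thus $d\phi$ is conformal or zero at each point, and
$\Theta=\sqrt{n/k}\,|d\phi|\,\id$.

The fields $\Theta_\delta$ converge uniformly to $\Theta$, with bounded
gradients, so $\cQ(\Theta)=0$ by lower semicontinuity. Hence
$\chi=|d\phi|$ minimises the nonnegative form $\chi\mapsto\cQ(\chi\id)$,
and
\begin{equation}\label{eq:ground}
 \dv\nabla\chi=\Big(m-2-\frac{k-2}k\,e\Big)\chi .
\end{equation}
By the strong maximum principle, $\chi>0$. So $d\phi$ has rank $k$
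everywhere, and no regularisation is needed. We obtain
$\int\cD=-\cQ(\Theta)=0$, and therefore $\cD\equiv0$.

At a maximum point of $e$, Proposition~\ref{prop:pointwise} now gives
$B=0$. At this point, \eqref{eq:bochner} and \eqref{eq:ground} yield
\[
 (m-1)e-\frac{k-1}k\,e^2=\frac12\dv\nabla e=(m-2)e-\frac{k-2}k\,e^2 .
\]
Thus $e=k$ and $\frac12\dv\nabla e=k(m-k)>0$, which is impossible at a
maximum.
\end{proof}

\begin{remark}
The singular harmonic map $(x',x'')\mapsto x'/|x'|$, with
$x'\in\R^{k+1}$, satisfies $\cD=0$ away from its singular set.
Proposition~\ref{prop:pointwise} is therefore sharp, and the equality case
has to be excluded by smoothness, as in the proof above.
\end{remark}

\section{Harmonic maps of index $m+2$}\label{sec:example}
Let $3\leq k\leq6$, so that $2\leq n\leq5$. We consider the maps
\begin{equation}\label{eq:ansatz}
 \phi(\sin s\,\xi,\cos s\,\eta)=(\sin f(s)\,\xi,\cos f(s)),\qquad
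 \xi\in\bbS^n,\quad\eta\in\bbS^q,\quad0\leq s\leq\tfrac\pi2 .
\end{equation}
The auxiliary notation of Section~\ref{sec:lower} is no longer used. Put
\[
 x=\sin^2s,\qquad r=\tan s,\qquad t=\log r,\qquad c=\cos f,\qquad
 \sigma=\sin f .
\]
Primes denote derivatives in $s$, and dots derivatives in $t$. On functions
of $s$,
\begin{equation}\label{eq:laplace}
 -x\Delta=(1+r^2)\,\partial_t^2+\big(n-1-(q-1)r^2\big)\partial_t .
\end{equation}
We have $e=f'^2+n\sigma^2/x$, and $\phi$ is harmonic on $\{0<s<\pi/2\}$
exactly when
\begin{equation}\label{eq:ode}
 (1+r^2)\ddot f+\big(n-1-(q-1)r^2\big)\dot f=n\sigma c .
\end{equation}

\subsection{The profile}
For $0\leq b<\pi/2$, let $f_b$ be the solution with
$f_b(\pi/2)=\pi/2+b$ and $f_b'(\pi/2)=0$. By the standard theory of regular
singular points, it is smooth and even at $s=\pi/2$ and depends smoothly on
$b$. It is defined on $(0,\pi/2]$, since the nonlinearity is bounded.
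Where $0<f<\pi$, put
\[
 z=\frac{f'\tan s}\sigma,\qquad H=r^2\dot f=x\sigma z .
\]
Then $z(\pi/2)=n\sin b/(q+1)$. Equation \eqref{eq:ode} and its derivative
become
\begin{gather}
 \dot f=(1-x)\sigma z,\qquad
 \dot z=c\big(n-(1-x)z^2\big)+z\big((m-1)x-(n-1)\big),\label{eq:z}\\
 (1+r^2)\ddot H+\big(n-5-(q+1)r^2\big)\dot H=GH,\qquad
 G=2(n-3)+n\cos2f .\label{eq:H}
\end{gather}
If $0\leq z\leq1$ on $[s,\pi/2]$, then $f$ is nondecreasing there, and
$(\log\tan\frac f2)'=z\cot s$ gives
\begin{equation}\label{eq:tan}
 \tan\frac{f(s)}2\geq\tan\Big(\frac\pi4+\frac b2\Big)\sin s .
\end{equation}
In particular, $f$ cannot reach $0$ or $\pi$ at a positive $s$ while
$0\leq z\leq1$. Define $b_*\in(0,\pi/2]$ by $\cos2b_*=2(n-3)/n$. For
$0<f<\pi$, we have $G<0$ exactly when $|f-\pi/2|<b_*$.

\begin{lemma}\label{lem:H}
Let $b\leq b_*$. Suppose that $0<z<1$ on $(s_1,\pi/2]$ and that $\dot H>0$
just to the right of $s_1$. Then $\dot H>0$ on $(s_1,\pi/2)$.
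\end{lemma}
\begin{proof}
With $\omega=r^{n-5}(1+r^2)^{(5-m)/2}$, equation \eqref{eq:H} reads
$(\omega\dot H)^{\textstyle\cdot}=\omega GH/(1+r^2)$. As $f$ increases to
$\pi/2+b$, the function $G$ is eventually negative and changes sign at most
once. So $\omega\dot H$ increases on an initial interval, possibly empty,
and then decreases strictly to its limit $0$.
\end{proof}

Let $I$ be the set of $b\in(0,\pi/2)$ for which there is $s_b>0$ with
$z(s_b)=0$ and $0<z<1$ on $(s_b,\pi/2]$.

\begin{lemma}\label{lem:I}
The set $I$ is open and contains all small $b>0$. It omits some
$b\in(0,\pi/2)$ with $b\leq b_*$.
\end{lemma}
\begin{proof}
If $b\in I$, then $\dot z(s_b)=nc(s_b)\geq0$. Equality would force
$f\equiv\pi/2$. So $c(s_b)>0$, the zero of $z$ is simple, and $I$ is open.
The linearisation of \eqref{eq:ode} at $f\equiv\pi/2$ is oscillatory as
$s\to0$, because $(n-1)^2<4n$. For small $b$, the derivative $f_b'$
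therefore changes sign in a fixed interval $[s_1,\pi/2)$, on which
$z=O(b)$. Thus $b\in I$.

Let $n=2$, so that $b_*=\pi/2$. Fix a $t$-interval $J$ of length $2$ on
which $(m-1)x\leq1$. Suppose that $b\in I$ is close to $\pi/2$. By
\eqref{eq:tan} and $c(s_b)>0$, the interval $J$ lies to the right of $s_b$,
and $c\leq-\frac12$ on $J$. Then \eqref{eq:z} gives $\dot z\leq-\frac12$ on
$J$, contradicting $0<z<1$.

Let $n=3,4,5$, and suppose that $b_*\in I$. On $(s_{b_*},\pi/2)$ put
\[
 y=\frac1{(q+1)r^2},\qquad X=(q+1)H,\qquad\Lambda=\dot H/H .
\]
Then $\dot y=-2y$, $\dot f=Xy$ and $df/dy=-X/2$. By Lemma~\ref{lem:H},
$X\leq X_0:=\frac n2\sin2b_*$, and $X_0=\frac32,\sqrt3,\frac32$ for
$n=3,4,5$. Since $b_*\leq\pi/4$, we have $dG/df\leq4X_0$ along the
solution. Also $G=0$ at $y=0$. With $\theta=\frac{11}{10}$, it follows that
\begin{equation}\label{eq:barrier}
 -G\leq\min\{6-n,\,2X_0^2y\}<\theta+(7-n)\theta y-\theta^2y^2
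 \qquad\text{for }0\leq y\leq2/\theta .
\end{equation}
As the right-hand side is concave, the second inequality needs checking
only at $y=0$, at $y=2/\theta$ and at the corner of the minimum, which is
$y=\frac23,\frac13,\frac29$ respectively.

Equation \eqref{eq:H} gives
\[
 (1+r^2)(\dot\Lambda+\Lambda^2)=(y^{-1}+5-n)\Lambda+G .
\]
The function $\Lambda$ is smooth in $y$ and vanishes at $y=0$. Letting
$y\to0$ in this equation shows that $\Lambda=O(y^2)$. Suppose that
$\Lambda=\theta y$ for a first $y\in(0,2/\theta]$. At that point,
\eqref{eq:barrier} gives
$(1+r^2)(\dot\Lambda+\theta^2y^2)>\theta y(\theta y-2)$. The right-hand
side is nonpositive, so $\dot\Lambda>-2\theta y=\theta\dot y$. Then
$\Lambda>\theta y$ for slightly smaller $y$, a contradiction.

Thus $\Lambda<\theta y$ as long as $y\leq2/\theta$. Since $\Lambda\to+\infty$
at $s_{b_*}$, the value $y=2/\theta$ is attained. Integrating
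$d\log X/dy=-\Lambda/2y>-\theta/2$, we find at this point
\[
 \dot f=Xy\geq\frac{2X_0}{\theta\exp(1)}\geq\frac3{1.1\exp(1)}>1 .
\]
This contradicts $\dot f=(1-x)\sigma z<1$.
\end{proof}

\begin{proposition}\label{prop:profile}
There is $b\in(0,\pi/2)$, with $b\leq b_*$, such that $f=f_b$ defines a
smooth harmonic map $\phi_{m,k}:\bbS^m\to\bbS^k$ by \eqref{eq:ansatz}. It
satisfies $f(0)=0$ and $f'(0)>0$, and on $(0,\pi/2)$ one has $0<z<1$ and
$\dot H>0$.
\end{proposition}
\begin{proof}
First, $z$ cannot have a local maximum of value $1$ in $(0,\pi/2]$. At such
a point $z'=0$, and \eqref{eq:z} gives $x(m-1+c)=(n-1)(1-c)$. Differentiate
\eqref{eq:z} once at an interior point, or expand it to second order at
$\pi/2$. This shows that $xz''$, respectively $(q+3)z''$, equals
\[
 2x(m-1+c)-\sigma^2(n-1+x)=(m-2)x(1-c)>0 .
\]

Let $b$ be the least element of $(0,\pi/2)\setminus I$. By
Lemma~\ref{lem:I}, it exists and $b\leq b_*$. Let $b'$ increase to $b$. If
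$s_{b'}$ had a positive limit point $s_*$, the function $z$ of $f_b$ would
vanish at $s_*$ and take values in $[0,1]$ on $[s_*,\pi/2]$. It would be
less than $1$ by the previous paragraph, so $b\in I$, which is false. Hence
$s_{b'}\to0$, and $0\leq z\leq1$ on $(0,\pi/2]$. The same reasoning now
gives $0<z<1$.

Thus $f$ is increasing and has a limit $f(0)\in[0,\pi)$. By \eqref{eq:ode},
this limit is $0$ or $\pi/2$. In the second case $f-\pi/2$ would be a
positive solution of a linear equation which is oscillatory as $s\to0$,
since $(n-1)^2<4n$. So $f(0)=0$.

The map \eqref{eq:ansatz} is therefore continuous, and
$|d\phi|\leq\sqrt k/\sin s$. It is harmonic outside the sphere $\{s=0\}$,
of codimension $k\geq3$. Hence it is a continuous weakly harmonic map, and
such maps are smooth; see \cite{LWb}. Finally, \eqref{eq:tan} gives
$f'(0)>0$. So $\dot H\sim3f'(0)s^3$ near $0$, and Lemma~\ref{lem:H}
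applies.
\end{proof}

\subsection{Index and nullity}
Let $\phi=\phi_{m,k}$, and let $s_0$ be the unique zero of $c$. Put
\[
 \cS(\chi)=\int|d\chi|^2-e\chi^2,
\]
so that $Q(W)=\sum_a\cS(W^a)$ by \eqref{eq:Q}. A bar denotes the mean over
$\xi\in\bbS^n$.

\begin{lemma}\label{lem:scalar}
Let $\chi=\chi(s,\xi)$ be Lipschitz on $\bbS^m$ and smooth for
$0<s<\pi/2$. If $\bar\chi(s_0)=0$, then $\cS(\chi)\geq0$. Equality holds
only if $\chi$ is a linear combination of the components of $\phi$.
\end{lemma}
\begin{proof}
We have $\cS(\chi)=\cS(\bar\chi)+\cS(\chi-\bar\chi)$. The equation
$\Delta\phi=e\phi$ says that $\Delta c=ec$ and
$\Delta\sigma+n\sigma/x=e\sigma$. Integrating by parts, and using the
Poincar\'e inequality on $\bbS^n$ for the second term, we obtain
\[
 \cS(\bar\chi)=\int c^2\Big|\Big(\frac{\bar\chi}c\Big)'\Big|^2,\qquad
 \cS(\chi-\bar\chi)\geq
 \int\sigma^2\Big|\partial_s\frac{\chi-\bar\chi}\sigma\Big|^2 .
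\]
In the equality case, $\bar\chi$ is a multiple of $c$, and $\chi-\bar\chi$
is $\sigma$ times a linear function of $\xi$.
\end{proof}

\begin{theorem}\label{thm:example}
For $3\leq k\leq6$ and $m>k$, the map $\phi_{m,k}$ is null-homotopic, and
\[
 \Ind(\phi_{m,k})=m+2,\qquad
 \Null(\phi_{m,k})=\tfrac12k(k+1)+k(q+1).
\]
All its Jacobi fields are induced by isometries of the domain and target.
\end{theorem}
\begin{proof}
The map omits the south pole, so it is null-homotopic. Expand a variation
in spherical harmonics of $\eta\in\bbS^q$. On a coefficient $Z(s,\xi)$ of
degree $\ell$, the second variation is
\[
 Q_\ell(Z)=Q_0(Z)+\ell(\ell+q-1)\int\frac{|Z|^2}{1-x},\qquad
 Q_0(Z)=\sum_a\cS(Z^a).
\]
Put $\nu=(c\,\xi,-\sigma)$. The $\mathrm O(k)$-invariant fields are those
of the form $\alpha(s)\nu$. Their orthogonal complement consists of the
fields for which $\langle Z,\nu\rangle$ has zero mean over $\bbS^n$ for
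every $s$. This splitting is orthogonal for each $Q_\ell$.

\emph{Invariant fields.} Here
\[
 Q_0(\alpha\nu)=\int\alpha'^2+\frac{n\cos2f}x\,\alpha^2
  =\cS(\alpha)+\int\Big(f'^2+\frac{nc^2}x\Big)\alpha^2 .
\]
By Lemma~\ref{lem:scalar}, each $Q_\ell$ is positive definite on the
hyperplane $\alpha(s_0)=0$, so it has at most one nonpositive eigenvalue.
The fields of Theorem~\ref{thm:ES} with $v\in\R^{q+1}$ have degree $1$ and
$\alpha=-f'\sin s$. On this function, $Q_0<Q_1<0$. Hence $Q_0$ and $Q_1$
each have one negative eigenvalue and no kernel.

For $\ell=2$, differentiating \eqref{eq:ode} gives
\[
 \Big(\Delta+\frac{n\cos2f}x+\frac{2(q+1)}{1-x}\Big)\dot f
 =\frac{2\dot H}x>0 .
\]
Since $\dot f>0$, integration by parts yields
$Q_2(\alpha\nu)\geq\int2\dot H\alpha^2/(x\dot f)$. This holds first for
$\alpha$ supported in $(0,\pi/2)$, and then in general by approximation. So
$Q_\ell$ is positive definite for $\ell\geq2$.

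\emph{The complement.} The last component of $Z$ is
$-\sigma\langle Z,\nu\rangle$, so it has zero mean. Let $\mathcal Z$ be the
subspace defined by the $k$ conditions $\bar Z^a(s_0)=0$, $a\leq k$. By
Lemma~\ref{lem:scalar}, $Q_0\geq0$ on $\mathcal Z$. Equality forces
$Z=\mathsf A\phi$ for a constant matrix $\mathsf A$. This matrix is
skew-symmetric, because $Z\perp\phi$ and the image of $\phi$ has interior
points. Thus $Q_0$ has at most $k+\frac12k(k+1)$ nonpositive eigenvalues.
They are all accounted for by the $k$ negative fields of
Theorem~\ref{thm:ES} with $v\in\R^k$, and by the Jacobi fields
$\mathsf A\phi$.

The form $Q_1$ is positive definite on $\mathcal Z$, so it has at most $k$
nonpositive eigenvalues. The rotations of the domain which mix $\R^k$ with
$\R^{q+1}$ give Jacobi fields of degree $1$, with the $k$ independent
coefficients
\[
 f'\xi_a\,\nu+\sigma\cot s\,\nabla^{\bbS^n}\xi_a,\qquad1\leq a\leq k .
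\]
Hence $Q_1\geq0$, with kernel of dimension $k$, and $Q_\ell$ is positive
definite for $\ell\geq2$.

The harmonics of degrees $0$ and $1$ have multiplicities $1$ and $q+1$. The
index is therefore $1+(q+1)+k=m+2$, and the nullity is
$\frac12k(k+1)+k(q+1)$.
\end{proof}

Theorems~\ref{thm:lower} and \ref{thm:example} together determine the least
index.

\begin{corollary}\label{cor:least}
One has $\Ind_{\min}(m,k)=m+2$ for $k=5,6$ and every $m>k$, and for $k=4$
and $5\leq m\leq8$. In particular, $\Ind_{\min}(7,4)=9$. This value is
attained by $\phi_{7,4}$, which has nullity $26$.
\end{corollary}

\begin{remark}
For $k=3$, and for $k=4$ with $m\geq9$, Theorems~\ref{thm:ES} and
\ref{thm:example} show only that $\Ind_{\min}(m,k)$ is $m+1$ or $m+2$. We do
not know whether $\phi_{7,4}$ is the only map $\bbS^7\to\bbS^4$ of index
$9$ up to isometries, nor whether the Hopf map has least index within its
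own homotopy class.
\end{remark}

\section{Harmonic maps from $\bbS^{15}$ to $\bbS^8$}\label{sec:oct}
We retain the notation of Section~\ref{sec:example}, with
$\phi=\phi_{15,6}$. Thus $n=5$, $q=9$ and $\sin^2b\leq\sin^2b_*=\frac1{10}$.

\begin{lemma}\label{lem:super}
On $(0,\pi/2)$, the function $\chi=c+2xz$ is positive and satisfies
$\big(\Delta-e+\frac{33}{1-x}\big)\chi\geq0$.
\end{lemma}
\begin{proof}
Put $y=(1-x)z^2$ and $R=c(5-y)+(12x-2)z$. By \eqref{eq:z},
\[
 (xz)^{\textstyle\cdot}=xR,\qquad\dot c=-(1-x)\sigma^2z,\qquad
 \dot H=x\sigma\big(5c+(12x-2)z\big),\qquad xe=\sigma^2(5+y).
\]
By \eqref{eq:laplace}, $-(1-x)\Delta(xz)=(6-14x)R+\dot R$. Using also
$\Delta c=ec$, we find that
$\mathcal G:=\frac{1-x}2\big(\Delta-e+\frac{33}{1-x}\big)\chi$ equals
\[
 (4-15x+24x^2)z+\big(10x-\tfrac72\big)c
  +(1-x)z\big[10c^2+(24x-4)cz-2(1-x)z^2\big].
\]

Suppose first that $c\geq0$, so that $\chi>0$. We claim that $z>c$.
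Wherever $z\leq c$, equation \eqref{eq:z} gives $\dot z\geq c(1-c^2)>0$,
while $\dot c<0$. So if $z\leq c$ at some point, then $z-c$ is negative and
increasing at all earlier points. This contradicts $z-c\to0$ as $s\to0$.

Replacing $24x-4$ by $-(4-24x)_+$ gives a lower bound for $\mathcal G$ which
is concave in $z\geq0$. It suffices to check it at $z=c$ and $z=1$. At
$z=c$, it is at least $c(\frac12-5x+24x^2)\geq0$. At $z=1$, it equals
\[
 2-11x+22x^2-\beta c+10(1-x)c^2,\qquad
 \beta=\tfrac72-10x+(1-x)(4-24x)_+ .
\]
This is nonnegative if $\beta_+^2\leq40(1-x)(2-11x+22x^2)$. For
$x\geq\frac16$, this follows from $\beta\leq\frac72(1-x)$ and
$2-11x+22x^2\geq\frac58$. For $x\leq\frac16$, it follows from
$\beta\leq\frac{15}2(1-x)(1-4x)$.

Now suppose that $c<0$. Since $\dot H>0$, we have $5|c|<(12x-2)z$. Hence
$x>\frac16$ and $\chi>\frac25(1-x)z>0$. The first two terms of $\mathcal G$
add up to at least
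\[
 z\min\big\{4-15x+24x^2,\ \tfrac{13}5(1-x)\big\}\geq2(1-x)z .
\]
Moreover, $H\leq H(\pi/2)=\frac12\sin b\cos b$ and $\sigma\geq\cos b$.
Therefore $x^2z^2=H^2/\sigma^2\leq\frac1{40}$. Minimising over $c$, we see
that the square bracket is at least
\[
 -z^2\Big(\frac{(12x-2)^2}{10}+2(1-x)\Big)\geq-\frac9{25}-\frac32>-2 .
\]
So $\mathcal G>0$ in this case too.
\end{proof}

\begin{theorem}\label{thm:oct}
One has $17\leq\Ind_{\min}(15,8)\leq147$. In particular, the octonionic
Hopf map does not have least index among the nonconstant harmonic maps
$\bbS^{15}\to\bbS^8$.
\end{theorem}
\begin{proof}
The lower bound is Theorem~\ref{thm:lower}. For the upper bound, compose
$\phi_{15,6}$ with the totally geodesic inclusion $\bbS^6\subset\bbS^8$. By
\eqref{eq:Q}, the index of the composition is $17$ plus twice the index of
$\cS$.

Expand again in spherical harmonics of degree $\ell$ on $\bbS^9$. By
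Lemma~\ref{lem:scalar}, $\cS$ is nonnegative on functions with zero mean
over $\xi$, and it has at most one negative direction for each harmonic.
For $\ell\geq3$, we have $\ell(\ell+8)\geq33$, so the positive supersolution
of Lemma~\ref{lem:super} excludes negative directions. The degrees $0,1,2$
have multiplicities $1,10,54$. The index of the composition is therefore at
most $17+2\cdot65=147$. The Hopf map has index $153$ by \cite{LL}.
\end{proof}

\section*{AI statement}
This paper was written by an AI system. No step of the proofs relies on
computer calculation.

\end{document}
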